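\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{\rm THEOREM}[section]
\newtheorem{lem}[thm]{\rm LEMMA}
\newtheorem{prop}[thm]{\rm PROPOSITION}
\newtheorem{ex}[thm]{\rm EXAMPLE}
\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\G}{\Gamma}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{On threefolds of secant order greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the non--defective projective threefolds with isolated singularities which have more than one $(k+1)$--secant $k$--space through the general point of their $k$--secant variety, when this variety is neither the ambient space nor a cone (see Theorem \ref{main}). The analogous problem for surfaces was solved by Chiantini and Ciliberto.
\end{abstract}

\maketitle

\section*{INTRODUCTION}

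Let $X\subset\p^r$ be an irreducible, non--degenerate, complex projective variety of dimension $n$, whose $k$--secant variety $S^k(X)$ has dimension $n(k+1)+k$. The number $\mu_k(X)$ of $(k+1)$--secant $k$--spaces through a general point of $S^k(X)$ is the {\it $k$--secant order} of $X$. If $S^k(X)\neq\p^r$ one expects $\mu_k(X)=1$, a property known as {\it identifiability}. For Veronese and Segre varieties it expresses the uniqueness of Waring decompositions and of tensor decompositions.

Chiantini and Ciliberto proved in \cite{CC2} that identifiability can fail only for weakly defective varieties. Hence it never fails for curves, and they classified the surfaces for which it does. The defective threefolds are known by \cite{Sc} and \cite{CC3}. For non--defective threefolds there are sufficient conditions for identifiability (\cite{BBC}, \cite{MM}) and some examples of its failure, such as the quartic Veronese threefold with $k=7$ (\cite{COV}) and the $(2,2,2)$ embedding of $(\p^1)^3$ with $k=5$ (\cite{MM}). To our knowledge no classification was available. The criterion of Massarenti and Mella \cite{MM} requires $r\geq 4k+7$, and both examples lie below that bound.

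Here we treat threefolds with isolated singularities, for all $k\geq1$. We study the locus $\G$ along which a hyperplane tangent at $k+1$ general points touches $X$. The second fundamental form of the dual of $S^k(X)$ multiplies two deformations of $\G$ into a linear form on $\G$. Since $\G$ spans a small space, estimates of Castelnuovo type apply to this product. The results we quote are collected in \S\ref{prel}, and the product is introduced in \S\ref{cont}. In \S\ref{surf} the locus $\G$ is an irreducible surface, in \S\ref{red} it is reducible, and in \S\ref{curve} it is an irreducible curve.

In the statement, $v_2$ is the $2$--uple embedding. A {\it projection} of a variety is the variety itself or a birational image of it under a linear projection. A {\it del Pezzo threefold of degree $d$} is a non--degenerate threefold in $\p^{d+1}$ whose general curve section is a smooth elliptic curve of degree $d$.

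\begin{thm}\label{main}
Let $k\geq1$ and let $X\subset\p^r$, $r\geq4k+4$, be an irreducible, non--degenerate threefold with at most finitely many singular points. Assume that $X$ is not $k$--defective and that $S^k(X)$ is not a cone. Then $\mu_k(X)>1$ if and only if one of the following holds:
\begin{itemize}
\item[(1)] $k\geq4$, $r=4k+4$ and $X=v_2(Y)$ for a non--degenerate threefold $Y\subset\p^{k+1}$ (see Theorem \ref{thsurf});

\item[(2)] $k\geq2$ and $X$ is a projection of $v_2(Y)\subset\p^{4k+6}$, where either $Y\subset\p^{k+2}$ is a del Pezzo threefold of degree $k+1$, or $k=2$ and $Y\subset\p^4$ has degree at least $3$ (see Theorem \ref{split});

\item[(3)] $k\geq2$, $r=4k+4$, $X$ lies on the Segre variety $\p^{k+1}\times\p^{k+1}$ with non--degenerate image in each factor, and a general $\p^k\times\p^k$ meets $X$ in a smooth elliptic curve of bidegree $(k+1,k+1)$ (see Theorem \ref{split});

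\item[(4)] $X$ is a projection of the image in $\p^{4k+5}$ of a del Pezzo threefold $Z\subset\p^{2k+3}$ of degree $2k+2$ under the $\iota$--invariant quadrics, where $\iota$ is a linear involution preserving $Z$ whose fixed spaces are two $\p^{k+1}$'s, each meeting $Z$ in a finite set (see Theorem \ref{nonsplit});

\item[(5)] $k=1$, $r=8$ and $X$ is a divisor on $\p^2\times\p^2$ of bidegree $(a,b)$, with $a+b\geq4$ or $\{a,b\}=\{0,3\}$ (see Theorem \ref{k1});

\item[(6)] $k=1$, and the general projection of $X$ to $\p^8$ either carries a net of smooth rational quintic scrolls each spanning a $\p^5$, or is a scroll in planes such that the span of two general planes contains a third one disjoint from both (see Theorems \ref{thred} and \ref{k1}).
\end{itemize}
If $k\geq3$ and $X$ is not as in {\rm(1)}, then $\mu_k(X)\leq2$.
\end{thm}

The cases may overlap. The two examples recalled above belong to (2), and case (4) includes the classical Enriques--Fano threefold of genus $13$ (see Example \ref{examples}). The conditions in (6) hold for the smooth divisors of bidegree $(3,1)$ and $(a,0)$ in (5); we do not decide whether they hold for other threefolds with isolated singularities.

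Two situations lie outside the theorem. If $S^k(X)$ is a cone, the projection from its vertex maps $X$ to a curve, a surface or a $k$--defective threefold, so $X$ lies in a cone over one of these; we do not compute $\mu_k$ for such $X$. Threefolds singular along a curve give further examples, such as secant varieties of curves (see \cite{MM}).

\section{PRELIMINARIES AND NOTATION}\label{prel}

\subsection{} We put $h=k+1$ and $\mu=\mu_k$. We write $L=\OO_X(1)$, and $V\subseteq H^0(L)$ for the space of linear forms. The span $\spn Y$ of a subset is regarded as a vector subspace of $V^*$, and {\it dimensions of spans and of spaces of sections are vector space dimensions}. We write $h_Y$ for the Hilbert function of $Y$.

By Terracini's lemma, the general tangent space to $S^k(X)$ is spanned by the tangent spaces to $X$ at $h$ general points. Recall that a variety is a cone if and only if its dual is degenerate.

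\subsection{} We use the following known results.

\begin{thm}\label{known}
\begin{itemize}
\item[(i)] An irreducible non--degenerate curve in $\p^{2h-1}$ has $\mu=1$ if and only if it is rational normal {\rm(\cite{CR}, Theorem 6.1, after Catalano--Johnson)}. An elliptic normal curve of degree $2h$ has $\mu=2$ {\rm(\cite{CC2})}.

\item[(ii)] A projection of a non--degenerate curve to $\p^n$, $n\geq3$, from general tangent lines is birational. If a non--defective variety has $\mu_k=1$, its projection from $k$ general tangent spaces is birational {\rm(\cite{CR}, Lemma 1.4 and Corollary 4.5)}.

\item[(iii)] An irreducible non--degenerate curve $C\subset\p^n$ of degree $d$ has $h_C(2)\geq2n+1+\min\{d-n,n-1\}$. If $d\leq2n-1$ and equality holds, then $C$ has arithmetic genus $d-n$ {\rm(Castelnuovo; \cite{CC1}, Theorem 6.1)}.

\item[(iv)] On a threefold, an irreducible family of prime divisors of dimension $h\geq2$, with exactly one member through $h$ general points, is dense in a linear system {\rm(\cite{CC1}, \S5)}.

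\item[(v)] A non--degenerate fourfold in $\p^8$ whose second fundamental form at a general point is that of $\p^2\times\p^2$ is the Segre variety {\rm(\cite{La}, Theorem 1)}.

\item[(vi)] A threefold not contained in a $\p^4$ and covered by a $3$--dimensional family of lines is swept out by a $1$--dimensional family of planes containing those lines {\rm(\cite{Se})}.
\end{itemize}
\end{thm}

\subsection{} The next lemma is an argument of \AA dlandsvik \cite{Ad}.

\begin{lem}\label{incr}
Let $h\geq2$ and let $\{\Pi_t\}$ be an irreducible family of subspaces of dimension $a$, spanning a space of dimension $4h+1$. Let $\Sigma$ be the sum of $h$ general members. If $a\geq4$ and $\dim\Sigma\leq3h$, or if $a\geq3$ and $\dim\Sigma\leq2h$, then $\Sigma$ contains a fixed subspace of dimension at least $2$.
\end{lem}

\begin{proof}
Let $\Sigma_j$ be the sum of $j$ general members and $a_j=\dim\Sigma_j/\Sigma_{j-1}$. The $a_j$ do not increase, and they are positive until the space is filled. Suppose $a_j=a_{j+1}$. Then $\Pi_t\cap\Sigma_{j-1}=\Pi_t\cap\Sigma_j$ for general $t$. So this space, of dimension $a-a_j$, is unchanged when one summand of $\Sigma_{j-1}$ is replaced, and it lies in every general $\Sigma_{j-1}$.

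In the first case $2\geq a_h\geq a_{h+1}\geq a_{h+2}\geq1$, and we can take $j=h$ or $j=h+1$. In the second case $a_h=a_{h+1}=1$.
\end{proof}

\subsection{} Let $\G$ be a smooth compact curve with normal bundle $N$ in a connected manifold $\Omega$, and let $M$ be a line bundle on $\Omega$. Filtering by the order of vanishing along $\G$ gives
\begin{equation}\label{filt}
h^0(\Omega,M)\leq\sum_{j\geq0}h^0(\G,S^jN^*\otimes M).
\end{equation}

\section{GENERALITIES ON THE CONTACT LOCI}\label{cont}

\subsection{} Until \S\ref{stand}, $X\subset\p^{4h}$, $h\geq1$, is any non--degenerate threefold for which $S^k(X)$ is a hypersurface. For general $p_1,\dots,p_h\in X$ there is a unique hyperplane section $F$ singular at these points. The sections $F$ describe the dual variety $\DD$ of $S^k(X)$. The {\it contact locus} $\G$ is the union of the components of ${\rm Sing}(F)$ through the $p_i$.

We let $c$ be the codimension of $\G$ in $X$, $N$ its normal sheaf, and $T_i$ the span of its tangent space at $p_i$. We put
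$$\Lambda=\spn\G,\qquad V_\G=\Lambda^*,\qquad W=T_F\DD .$$
A vector $s\in W$ deforms $\G$, so it defines a normal field along $\G$.

\begin{prop}\label{basic}
\begin{itemize}
\item[(i)] $\G$ is equidimensional and smooth at the $p_i$, where the Hessian of $F$ has rank $c$. Either it is irreducible, or it has $h$ components $\G_i\ni p_i$. Moving each $p_i$ generally on its component gives a general $h$--tuple with the same $F$.
\item[(ii)] The evaluation $W\to\bigoplus N_{p_i}$ is an isomorphism.
\item[(iii)] $\Lambda=\bigoplus T_i$, and $\Lambda$ is the annihilator of the affine tangent space to $\DD$ at $F$.
\item[(iv)] If $\G$ is finite then $\mu(X)=1$. If $\G$ is irreducible then $\mu(X)=\mu(\G)$.
\end{itemize}
\end{prop}

\begin{proof}
Near $(p_1,\dots,p_h)$ the fibre of $X^h\dashrightarrow\DD$ is the scheme ${\rm Sing}(F)^h$. Generic smoothness gives (ii) and the local assertions of (i). The alternative in (i) is the monodromy argument of \cite{CC3}, Proposition 3.1; see \cite{CC4}, Proposition 3.9, for the present setting.

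The annihilator in (iii) has dimension $h(4-c)$. By biduality it is the fibre of the Gauss map of $S^k(X)$, so it contains $\G$, and hence the independent spaces $T_i$. This proves (iii). For (iv) see \cite{CC2} and \cite{BBC}, Corollary 4.5.
\end{proof}

Let $z\in\Lambda$ be general. Every $h$--tuple of points of $X$ whose span contains $z$ is a general $h$--tuple, with the same $F$, $\Lambda$ and $W$. We call it a {\it decomposition} of $z$.

\subsection{} For $s,t\in W$ let $q(s,t)\in V_\G$ be the restriction of the second derivative $F_{st}$, and for $z\in\Lambda$ put $q_z(s,t)=z(F_{st})$. Thus $q:\Lambda\to S^2W^*$ is the second fundamental form of $\DD$.

\begin{lem}\label{hess}
At a general point $x$ of each component of $\G$ one has
$$q_x(s,t)={\rm Hess}_xF(s(x),t(x)).$$
If $\G$ is a curve, this holds at every point of its normalization lying over a smooth point of $X$.
\end{lem}

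\begin{proof}
Such a point extends to a holomorphic family $x(\tau)$ of singular points of the nearby $F(\tau)\in\DD$. For curves this follows from simultaneous normalization over an open subset of $\DD$. Differentiating $F(x)=0$ and $dF(x)=0$ gives $F_s(x)=0$ and $dF_s=-{\rm Hess}\,F(x_s,\cdot)$. Differentiating $F_s(x)=0$ once more gives the formula.
\end{proof}

The following is the usual prolongation property of fundamental forms (see \cite{GH}).

\begin{lem}\label{cone}
The vertex of $S^k(X)$ is contained in $K=\ker(q:\Lambda\to S^2W^*)$. It equals $K$ if $W=W^+\oplus W^-$ with $q(W^+,W^+)=q(W^-,W^-)=0$.
\end{lem}

\begin{proof}
The vertex annihilates all derivatives of $F$. Conversely let $z(\tau)$ be a local section of $K$. Its derivatives satisfy $z_u\in\Lambda$ and $q_{z_u}(s,t)=-z(F_{stu})$, which is symmetric in $s,t,u$. Among three vectors of $W^+\cup W^-$, two lie in the same summand, so this trilinear form vanishes. Hence $z_u\in K$, and $K$ is constant.
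\end{proof}

Let $W_i\subset W$ consist of the vectors vanishing at all $p_j$, $j\neq i$. Let $P_i\subset V_\G$ consist of the forms vanishing on all $T_j$, $j\neq i$. Then
$$W=\bigoplus W_i,\qquad V_\G=\bigoplus P_i,\qquad q(W_i,W_j)\subseteq P_i+P_j .$$
Projecting $X$ from its tangent spaces at some of the $p_i$ gives a threefold of the kind considered here, with a smaller $h$. Its spaces $W$ and $V_\G$ are the sums of the remaining $W_i$ and $P_i$, and its form $q$ is obtained by restriction.

\subsection{}\label{stand} From now on $X_0\subset\p^r$ satisfies the hypotheses of Theorem \ref{main}, and $X$ is its general projection to $\p^{4h}$. The centre misses $S^k(X_0)$, which is mapped birationally. Hence $X$ has isolated singularities and $\mu(X)=\mu(X_0)$. The variety $\DD$ is a general linear section, of positive dimension, of the dual of $S^k(X_0)$. Therefore
\begin{equation}\label{span}
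\text{$\DD$ spans $V$.}
\end{equation}
In particular $\Lambda$ contains no fixed point, and $F$ misses ${\rm Sing}(X)$. Linear systems are taken on a desingularization $\tilde X$ of $X_0$ which is an isomorphism over the smooth locus. By Proposition \ref{basic}, (iv), we may assume $c\leq2$.

\section{THE CASE OF AN IRREDUCIBLE SURFACE}\label{surf}

We begin with a lemma needed for $h=3$.

\begin{lem}\label{cubics}
Let $Z$ be a $7$--dimensional space of cubic forms which maps $\p^3$ onto a surface. If a general point of $\p^3$ is the vertex of a cone in $Z$, then $Z$ involves only three variables.
\end{lem}

\begin{proof}
Call {\it leaves} the components of the general fibres. The cone with a general vertex $a$ is triple along the leaf through $a$. So it is a union of planes, each of which is a union of leaves. Take an irreducible $1$--dimensional family of such planes. If it is not a pencil, two general members meet in a leaf. A general point is on one leaf only, so the lines cut on one member by the others are concurrent, and the leaves are the lines through a point. In either case there is a pencil of planes $x/y={\rm const}$ which are unions of leaves.

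Put $y=1$ and view $Z$ inside $K[z,w]$, where $K=\C(x)$. The ratios of elements of $Z$ generate a field of transcendence degree at most $1$ over $K$. Hence their leading exponents $(i,j)$, for a graded order, are collinear. The exponent $(i,j)$ accounts for at most $4-i-j$ dimensions of $Z$. A total of $7$ is reached only on a coordinate axis, and only if $(0,0)$ occurs. So $Z\cap K\neq0$, and by the polynomial form of L\"uroth's theorem $Z\subset K[\rho]$ for some $\rho\in K[z,w]$.

If $\deg\rho\geq2$ then $\dim Z\leq4+2$. The same bound holds if $\rho$ is linear and the ratio of its coefficients of $z$ and $w$ is not constant. So this ratio is constant, and the assertion follows.
\end{proof}

\begin{thm}\label{thsurf}
If $\G$ is an irreducible surface and $\mu(X)>1$, then $X_0$ is as in case {\rm(1)} of Theorem \ref{main}. Conversely $\mu>1$ in case {\rm(1)}.
\end{thm}

\begin{proof}
By Theorem \ref{known}, (iv), the surfaces $\G$ are the general members of a linear system $|U|$ with $\dim U=h+1$. It has no base points by \eqref{span}, so $\G$ is smooth. The image $Y$ of the associated morphism $\pi$ to $\p^h$ has dimension at least $2$, since $\G$ is irreducible. If $a\in U$ defines $\G$, then $F=a^2m(a)$, where $m(a)$ does not vanish on $\G$.

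Suppose $m(a)$ is constant up to scalars. By \eqref{span} it has no zeros and $X=v_2(Y)$. From $4h+1\leq\binom{h+2}2$ we get $h\geq5$. The general hyperplane section of $X_0$ singular at the $p_i$ is twice a prime divisor, so by Bertini's theorem it does not move, and $r=4h$. This is case (1).

Suppose $m(a)$ is not constant. We show that $\mu(\G)=1$. Identify $W$ with $U_{|\G}$. For general $a'\in U$ let $s,m,m'$ be the restrictions of $a',m(a),m(a')$ to $\G$, and put $C=\{s=0\}$. The space $V_\G$ contains $q(W,W)=mS^2W$. It is spanned by the sections $s^2m'$, so it contains their derivatives with respect to $a'$. Put $v_j=\dim V_\G(-jC)/V_\G(-(j+1)C)$, so that $\sum v_j=3h$.

\smallskip
{\it The case $\dim Y=2$.} Divide $V_\G$ by $ms_0^2$, with $s_0\in W$ fixed, and differentiate along the fibres of $\pi_{|\G}$. The kernel contains $mS^2W$, so it has dimension at least $2h-1$. The image of $s^2m'$ is not zero, as $V_\G$ embeds $\G$. Thus the image contains a non--zero function singular at $h-1$ general points, and it too has dimension at least $2h-1$. It follows that $h=2$ and that the image has dimension $3$.

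No non--zero element of the image is then triple at a general point, so $m,m'$ are independent on $C$. Hence $v_1,v_2\geq2$, $v_0=2$, and $C$ is a line. So $\G$ is a smooth rational scroll in $\p^5$, of degree $2+\deg\Delta$, where $\Delta={\rm div}(m)$. The curve $\Delta$ is cut out by a plane and consists of a section and of fibres. Fibres are disjoint, each meets the section once and transversally, and no plane is tangent to $\G$ along a fibre. Therefore $\deg\Delta\leq2$. So $\G$ is a quartic scroll, which has one apparent double point.

\smallskip
{\it The case $\dim Y=3$.} Now $h\geq3$ and $C$ is smooth and irreducible. The sections $m,m'$ are independent, because $\G$ passes through two general points of $X$. They remain independent on $C$. Otherwise $V_\G$ would contain a non--zero multiple of $s^3$ for general $s$, and its derivatives would give
$$3h\geq\sum_{i=0}^3\dim S^iW_{|C}\geq\sum_{i=0}^3(i(h-2)+1)=6h-8 .$$
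Put $t=m'/m$ on $C$. We have $v_2\geq2$ and $v_1\geq\dim(W_{|C}+tW_{|C})\geq h$. Also $v_0\geq2h-2$, since $C$ contains $h-1$ general points of $\G$. So all these are equalities. Hence $W_{|C}$ is proportional to $\spn{1,t,\dots,t^{h-2}}$, and the restriction of $V_\G$ to $C$ is proportional to $\spn{1,t,\dots,t^{2h-3}}$. Thus $C$ is rational, $C^2=h-2$ and $L\cdot C=2h-3$.

If $h=3$, then $\pi$ is birational and $V$ is a $13$--dimensional subspace of $S^3U$. Its annihilator $Z$ is a $7$--dimensional space of cubics on $U$. The differential of $Z$ at $a$ has kernel $\spn{m(a)}$. Since $\dim V_\G=9$, some member of $Z$ is a cone with vertex $a$. By Lemma \ref{cubics}, $m(a)$ is constant, a contradiction.

If $h\geq4$, the moving part $f$ of the pencil $\spn{m,m'}$ has $f\cdot C=1$, so $f^2=0$ by the Hodge index theorem. The pencil is therefore independent of $a'$, and it has no fixed part because $V_\G$ has none. So $L_{|\G}=2C+f$. Restriction to $C$ gives $h^0(L_{|\G})\leq3h$, whence $V_\G$ is complete. A general $z\in\Lambda$ now pairs $H^0(C)$, of dimension $h$, with $H^0(C+f)$, of dimension $h+2$. The kernel on the right is the pencil of curves through the points of any decomposition of $z$. This pencil has exactly $(C+f)^2=h$ base points, so the decomposition is unique.

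\smallskip
{\it The converse.} In case (1) one has $\G=v_2(S)$, with $S\subset\p^{h-1}$ a smooth hyperplane section of $Y$, say of degree $d$. Suppose $\mu(\G)=1$. By Theorem \ref{known}, (ii), the net $P_h$ is birational. It contains $2C$, where $C$ is the hyperplane section of $S$ through $p_1,\dots,p_{h-1}$. Hence $C$ is rational, and it is either fixed or contracted by the net. A quadric whose restriction to $C$ vanishes doubly at these points can be made singular there on $S$, by adding a multiple of the equation of $C$. Thus $h_C(2)\leq2h-1$.

We deduce $d\leq h-1$, by Theorem \ref{known}, (iii), if $h\geq6$, and by Severi's theorem on surfaces in $\p^4$ if $h=5$. The surface $S$ has rational sections, so $h^0(\OO_S(1))=d+2$ and $h^0(\OO_S(2))=3d+3$. As $\dim V_\G=3h$, we get $d=h-1$ and $V_\G$ is complete. Then $V_\G$ contains the square of a section vanishing at $h$ general points, against $\Lambda=\bigoplus T_i$.
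\end{proof}

\begin{ex}\rm
Let $Y\subset\p^5$ be a very general complete intersection of two cubics and $X=v_2(Y)\subset\p^{20}$. Then $X$ is not $4$--defective provided $v_2(S)$ is not. By Terracini's classification (\cite{CC1}, Theorem 1.3), a $4$--defective surface is rational or lies in a cone over a curve with vertex of dimension at most $3$. Neither holds here, since $S$ is of general type and its Picard group is generated by $\OO_S(1)$. So $X$ belongs to case (1).
\end{ex}

\section{THE CASE OF A REDUCIBLE LOCUS}\label{red}

Let $\G=\G_1\cup\dots\cup\G_h$. For $j\neq i$ and general $x\in\G_i$, the evaluation $W_j\to N_x$ has rank less than $c$. Indeed, otherwise replacing $p_j$ by $x$ would give a general $h$--tuple with two points on one component of its contact locus. By symmetry this rank does not depend on $i,j$. So either it is $0$, or it is $1$ and $c=2$.

\begin{prop}\label{rank0}
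If the rank is $0$, then $\mu(X)=1$.
\end{prop}

\begin{proof}
The component $\G_i$ depends only on $p_i$, and the $W_i$ are orthogonal for $q$. Let $\bigcup\G_j'$ be the contact locus of any decomposition of a general $z\in\Lambda$.

If $c=1$, then $q(\Lambda)$ is the space of all forms diagonal with respect to $\bigoplus W_i$, and it determines the $W_i$. So we may assume that $\G_i'$ is moved only by $W_i$. The span $\Pi_i$ of the surfaces $\G_i'$ from all decompositions depends only on $p_i$, and $\sum\Pi_i=\Lambda$. By Lemma \ref{incr} and \eqref{span}, $\dim\Pi_i=3$. Thus the $\G_i=\G_i'$ are independent planes, and $\mu=1$.

If $c=2$, the same lemma shows that the $\G_i$ are lines. If $q$ had a kernel on $\spn{\G_i}$, each $W_i$ would have an isotropic basis, and Lemma \ref{cone} would contradict \eqref{span}. So $q$ is injective. Since $q$ has rank at most $2$ along $\G_j'$, this line either is one of the $\G_i$, or joins points $x\in\G_i$ and $y\in\G_l$, $l\neq i$, at which $q$ has rank $1$.

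Suppose the latter. A general point of $X$ is on only one line of the family, so $x$ is not a general point of $\G_i$, and it stays fixed when $p_l$ moves. For $s\in W_l$, the normal field of $s$ on $\G_j'$ therefore vanishes at $x$. By Lemma \ref{hess} the linear form $q(s,s)$ vanishes doubly at $x$, hence on all of $\G_j'$. This gives $q_y=0$, a contradiction. So every decomposition lies on the independent lines $\G_i$, and $\mu=1$.
\end{proof}

Now let the rank be $1$. The next lemma will be applied to tangential projections, so it does not use the assumptions of \S\ref{stand}.

\begin{lem}\label{two}
Let $h=2$ and let the rank be $1$. Then either $\G_1,\G_2$ are lines, or they are conics containing a common scheme of length $2$. In the second case $W_i$ has a basis $s_i,e_i$ such that:
\begin{itemize}
\item[(a)] $q(s_i,s_i)$ and $q(e_i,e_i)$ span $P_i$;
\item[(b)] $e_i$ vanishes on the other component and is orthogonal to $s_1,s_2$;
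\item[(c)] on each $\G_i$ the fields $s_1,s_2$ are proportional with non--constant ratio, and their three products span the linear forms on $\G_i$.
\end{itemize}
\end{lem}

\begin{proof}
Assume the $\G_i$ are not lines. The discriminant of $q$ on $W_2$ is a non--zero quadratic form in the pencil $P_2$, and it vanishes on $\G_1$. So $\Pi_1=\spn{\G_1}$ has dimension $3$, and for $z\in\Pi_1$ the restriction of $q_z$ to $W_2$ is a multiple of a fixed form $q^0$ of rank at most $1$. The same holds with the indices exchanged, and $\Pi=\Pi_1\cap\Pi_2$ has dimension $2$.

Suppose $q^0=0$. By Lemma \ref{cone}, the projection of $X$ from its tangent space at $p_1$ is a cone, whose vertex is the image of $\G_1$. Hence the surface $S_1$ swept out by $\G_1$ as $p_2$ moves is a component of $F$, and it is not moved by $W_2=W(-p_1)$. The same component is obtained when $p_1$ is replaced by a general $x\in\G_1$. The spaces $W(-x)$ vary, so $S_1$ moves in a family of dimension $1$. The sections $F$ containing two general members $S_1,S_2$ then depend on two parameters, so $\dim\spn{S_1,S_2}\leq6$.

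If $\dim\spn{S_1}\geq4$, Lemmas \ref{incr} and \ref{cone} give $\dim\ker q\geq2$. Then $q(\Lambda)=\spn{q_{p_1},q_{p_2}}$, which forces rank $0$. So $X$ is a scroll of planes $S_t$. The derivative of $F$ with respect to $t$ is linear on $S_1$, so $\G_1$ is a line, a contradiction.

Thus $q^0=w_2^2$ with $0\neq w_2\in W_2^*$. The image of $W_2$ in $N_x$ is a non--isotropic line, so the kernel of $w_2$ vanishes on $\G_1$. Hence $q(\Pi_1)\subseteq S^2(W_1^*\oplus\C w_2)$. Defining $w_1$ symmetrically, we get $q(\Pi)\subseteq S^2\spn{w_1,w_2}$.

For a suitable $u_1\in W_1^*$, the form $q_{p_1}$ is $u_1w_1$ or, after scaling, $u_1^2+w_1^2$. In the first case $q_x$ would have rank $3$ at a general $x\in\G_1$. So the second case holds, and $q_x=\alpha(x)u_1^2+w(x)^2$, where $w(x)\in\spn{w_1,w_2}$ has non--constant direction. The forms $w(x)^2$ span three dimensions. It follows that $q$ is injective on $\Pi_1$, and that $\G_1$ is a conic meeting $\Pi$ in the scheme defined by the discriminant of $q(\Pi)$. The same holds for $\G_2$. Take for $s_i,e_i$ the basis dual to $w_i,u_i$.
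\end{proof}

\begin{prop}\label{lines}
Under the assumptions of \S\ref{stand}, if the rank is $1$ then the $\G_i$ are lines.
\end{prop}

\begin{proof}
Apply Lemma \ref{two} after projecting from the tangent spaces at all points but $p_i,p_j$. If lines occur, then $P_j$ vanishes on $\G_i$ for all $j\neq i$, and $\G_i$ is a line.

Suppose conics occur, and call $s_{ij},e_{ij}$ the resulting basis of $W_i$. By (a), $q$ is injective and the basis is unique up to order and scalars. So the vectors $s_{ij}$, $j\neq i$, fall in at most two directions. By symmetry, either $s_{ij}$ is independent of $j$, or $h=3$ and $s_{ij}=e_{il}$ for distinct $i,j,l$.

In the second case $R_{ij}=\spn{s_{ij},s_{ji}}$ is the space of vectors vanishing on $\G_l$, so it does not change when the points move on their components. On $\G_1$, the space $q(R_{12},R_{12})$ contains $q(s_{13},s_{13})$ by (c). As $p_3$ moves, $s_{13}$ describes the general element of $R_{13}$. Hence $q(R_{13},R_{13})=q(R_{12},R_{12})$ on $\G_1$. So $\G_1$ is a conic whose normal bundle contains $\OO_{\p^1}(1)^2$. Its deformations join two general points of $X$. Then two general tangent spaces meet, and $X$ is defective, a contradiction.

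In the first case write $s_i,e_i$ and $R=\spn{s_1,\dots,s_h}$. The fields in $R$ are proportional on $\G_1$. For distinct $j,l\neq1$, the product $q(s_j,s_l)\in P_j+P_l$ restricts on $\G_1$ to a combination of $q(s_j,s_j)$ and $q(s_l,s_l)$. So $s_j/s_l$ is constant there, and $R$ restricts to a pencil. By (c), $\G_1$ is a conic and $\deg N_{\G_1}\geq1$. The determinant of the Hessian of $F$ on $N_{\G_1}$ thus has $4-2\deg N_{\G_1}\leq2$ zeros.

The space $R$ maps the conics $\G_i$ isomorphically to lines spanning $\p^{h-1}$. Let $Z_i\subset\G_i$ be the scheme of length $2$ defined by $q(e_i,e_i)$. The $h$ independent forms $q(e_i,e_i)$ vanish on $\bigcup Z_i$. So the image of $\bigcup Z_i$ spans $\p^{h-1}$ and imposes at most $h$ conditions on quadrics. It therefore has length $h$. Hence some $y\in Z_i$ and $y'\in Z_j$, $i\neq j$, have the same image. Then $q_y$ and $q_{y'}$ are proportional, and $y=y'$. By symmetry any two components meet.

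At a point $y$ where $\G_1$ meets other components, the Hessian has rank $1$, since $q_y\neq0$. In local coordinates $F=\xi_3^2+g(\xi_1,\xi_2)$, where $g$ is divisible by the square of the equation of each component through $y$. So the determinant above has at least $2\sum_{j\neq1}{\rm length}(\G_1\cap\G_j)$ zeros. This number is at least $4$, trivially if $h\geq3$ and by Lemma \ref{two} if $h=2$. We have a contradiction.
\end{proof}

\begin{thm}\label{thred}
If $\G$ is reducible and $\mu(X)>1$, then $k=1$ and $X$ is a scroll in planes as in case {\rm(6)} of Theorem \ref{main}. Conversely $\mu>1$ for such a scroll.
\end{thm}

\begin{proof}
By Propositions \ref{rank0} and \ref{lines}, the $\G_i$ are lines and the rank is $1$. The Hessian gives $\deg N_{\G_i}\leq1$, so $N_{\G_i}=\OO\oplus\OO(1)$. By Theorem \ref{known}, (vi), $\G_i$ lies in a plane $S_i$ of a scroll structure on $X$, and $F$ contains $S_i$. The space $\Sigma=\spn{S_1,\dots,S_h}$ has dimension $3h$. With the planes fixed, $F$ depends on $h$ parameters, so it is a general hyperplane through $\Sigma$.

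Exactly one component of $F$ meets the general plane in a line. It contains the $\G_i$, so it moves with $F$, and by Bertini's theorem it is the whole moving part. Hence every plane of the scroll contained in $F$ lies in $\Sigma$.

A second decomposition gives such a plane $S'$, different from all $S_i$, and it gives the same space $\Sigma$. If $S'$ depended on only one $S_i$, we could adjoin to each $S_i$ the planes in $\Sigma$ depending only on it, and Lemma \ref{incr} would contradict \eqref{span}. So $S'$ depends on at least two of them.

Write $\dot S$ for the span of the derivatives of a moving basis of a plane $S$. If $S'$ depends on $S_i$, then $\Sigma+\dot S'\subseteq\Sigma+\dot S_i$. Equality holds, because both decompositions are general. Thus $\Sigma+\dot S_i$ is the same for two indices, and by symmetry for all. This space is then unchanged when any one plane moves, so it is $V^*$. We get $4h+1\leq3h+3$, that is $h=2$. The pairs $(S_i,S')$ are general, so the three planes are disjoint.

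Conversely, any two of three disjoint planes in $\p^5$ give a secant line through a general point of $\p^5$, and these lines are distinct.
\end{proof}

\section{THE CASE OF AN IRREDUCIBLE CURVE}\label{curve}

Now $\G\subset\p^{2h-1}$ is an irreducible curve. Put $D=p_1+\dots+p_{h-1}$, so that $W_h=W(-D)$ and $P_h=V_\G(-2D)$. We say that $q$ is {\it hyperbolic} if $q(W_h,W_h)$ has dimension $1$. We first determine $\G$, and then recover $X_0$.

\begin{lem}\label{deriv}
No non--zero $s\in W_h$ vanishes doubly at $p_1$.
\end{lem}

\begin{proof}
The pencil $P_h$ has orders $2,3$ at $p_1$, so such an $s$ has $q(s,s)=0$. It lies in an isotropic line subbundle of $N$, which stays fixed as $p_1$ moves on $\G$. The elements of $W(-D+p_1)$ in this subbundle include one with a double zero at a general point. So they form a space of dimension at least $3$, and one of them vanishes at two general points. This contradicts Proposition \ref{basic}, (ii).
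\end{proof}

\begin{lem}\label{nonhyp}
If $q$ is not hyperbolic, then $\deg\G\leq2h$.
\end{lem}

\begin{proof}
Write $P_h=\spn{1,f}$, $V_\G(-2D+p_1)=\spn{1,f,y}$ and $P_h+P_1=\spn{1,f,y,z}$. By Theorem \ref{known}, (ii), and the trisecant lemma, $\C(\G)=\C(f,y)$. Let $\nu=\deg f$. The matrix of $q$ on $W_h\oplus W_1$ has rank $2$, so it has the form
$$\begin{pmatrix}Q&M\\ M^T&R\end{pmatrix},\qquad R=M^TQ^{-1}M .$$
Here $Q$ has entries in $\spn{1,f}$ and $R$ has entries in $\spn{1,f,y,z}$. Moreover $M=yM_1+M_0(f)$, with $M_1$ constant and invertible by Lemma \ref{deriv}. If $\nu\geq3$, expand in the basis $1,y,\dots,y^{\nu-1}$ over $\C(f)$ and compare the coefficients of $y^2$. We find that $M_1^TQ^{-1}M_1$ is a function times a constant matrix, so $q$ is hyperbolic. Hence $\nu\leq2$.

It remains to see that $P_h$ has no base point $x\notin D$ on the normalization, for then $\deg\G=2h-2+\nu$. Suppose $x\in T_1+\dots+T_j$, with $j\leq h-1$ minimal. Project from $T_2+\dots+T_j$. On the resulting birational image, $x$ lies on the tangent line at $p_1$. The tangent lines have no common point, so $x$ moves with $p_1$, and $x,p_2,\dots,p_{h-1}$ are general.

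For a local parametrization $\gamma$ of $\G$, consider the determinant of the $2h$ vectors $\gamma(x_i),\gamma'(x_i)$. As a function of one point, it is the Wronskian of the pencil of hyperplanes tangent at the others. It vanishes to order at least $2$ at a base point, and to order at most $\nu-1\leq1$ elsewhere. Its order along the hypersurface described by $(p_1,\dots,p_{h-1},x)$ is thus at least $2$. Reading this order in the first variable, we see that $p_1$ is a base point of the pencil tangent at $x,p_2,\dots,p_{h-1}$.

The points $p_{j+1},\dots,p_{h-1}$ are general with respect to the others. So $p_1$ already lies in the span of the tangent lines at $x,p_2,\dots,p_j$. The general tangent line of the projected curve is then bitangent, which is impossible.
\end{proof}

\begin{lem}\label{hyp}
Suppose $q$ is hyperbolic. Then $\G$ is smooth and $F$ has normal crossings along it. There are isotropic splittings $N=N^+\oplus N^-$ and $W=W^+\oplus W^-$, where $W^\pm\subseteq H^0(N^\pm)$ is base point free of dimension $h$, and $V_\G=W^+\cdot W^-$. If $h\geq3$, then either $\deg\G\leq2h$, or $h=3$, $\G$ is $v_2$ of a plane curve, and $N^\pm$ is the hyperplane bundle of that curve.
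\end{lem}

\begin{proof}
Each $W_i$ has a basis of isotropic fields, one in each of the two isotropic directions. This splits $W$. By Lemma \ref{cone} and \eqref{span}, $V_\G=q(W^+,W^-)$. So $q_x$ has rank $2$ at every $x\in\G$. By Lemma \ref{hess} the Hessian has rank $2$ everywhere on $\G$, and the first assertions follow.

Let $h\geq3$ and $\deg N^+\geq\deg N^-$. Take a general pencil $\spn{s,s'}\subset W^+$. Suppose $\spn{s,s'}\otimes W^-\to V_\G$ has a kernel. By the base point free pencil trick, $N^+\cong N^-$ and the pencil lies in $W^-$. Hence $W^+=W^-$, and $\G=v_2(C)$ with $C\subset\p^{h-1}$ and $h_C(2)=2h$. Theorem \ref{known}, (iii), gives $\deg C\leq h$ or $h=3$.

Otherwise $V_\G=sW^-+s'W^-$. Put $t=s'/s$, and let $C$ be the image of $\G$ under $W^+$. The span of $W^-$ over $\C(t)$ is stable under multiplication by $W^+/s$, so it is a vector space over $\C(C)$. Its dimension over $\C(t)$ is at most $h$, while $[\C(C):\C(t)]=\deg C\geq h-1$. Thus it is a line over $\C(C)$, and $\deg C\leq h$. Then $\C(\G)=\C(C)$, and $\deg\G\leq2\deg N^+\leq2h$.
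\end{proof}

\begin{prop}\label{gamma}
Assume $\mu(X)>1$. Then $\G$ is smooth, $F$ has normal crossings along it, and one of the following holds:
\begin{itemize}
\item[(i)] $h=2$ and $q$ is hyperbolic;
\item[(ii)] $h=2$, $\G$ is a rational quartic and $N=\OO(3)\oplus\OO(1)$;
\item[(iii)] $\G$ is elliptic of degree $2h$, $\deg N=2h$ and $W=H^0(N)$;
\item[(iv)] $h=3$, $q$ is hyperbolic, and $\G$ is $v_2$ of a plane curve of degree at least $4$, as in Lemma \ref{hyp}.
\end{itemize}
\end{prop}

\begin{proof}
By Lemmas \ref{nonhyp} and \ref{hyp} and Theorem \ref{known}, (i), we may assume $\deg\G=2h$. Then either $\G$ has arithmetic genus $1$, with at worst a node or a cusp, or it is smooth and rational. In both cases $N$ is locally free. The section $F$ gives a generically non--degenerate form $S^2N\to L_{|\G}$, so $\deg N\leq2h$, with equality only if the form is everywhere non--degenerate.

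Suppose the genus is $1$, and let $\mathfrak m$ be the ideal of any point of $\G$. The space $H^1(N\otimes\mathfrak m)$ is dual to ${\rm Hom}(N,\mathfrak m^\vee)$, and $h^0(\mathfrak m^\vee)=1$. A non--zero homomorphism would put $2h-1>h$ independent elements of $W$ in a subsheaf of rank $1$, against Proposition \ref{basic}, (ii). So $N$ is globally generated and $\deg N=h^0(N)\geq2h$. Thus $W=H^0(N)$, and $q_x$ has rank $2$ everywhere. By Lemma \ref{hess} the same holds for the Hessian, so $\G$ is smooth. This is (iii).

Suppose $\G$ is smooth and rational. Then $V_\G$ is the kernel of a functional $\lambda$ on $H^0(\OO(2h))$. Smoothness implies that the pairings induced by $\lambda$ between degrees $e$ and $2h-e$ have rank at least $3$, for $2\leq e\leq2h-2$. Let $\OO(a)\oplus\OO(b)\subseteq N$, $a\geq b$, be generated by $W$. We have $b\geq h-1$ and $a+b\leq2h$. On the sections of this sheaf, $W$ is isotropic for $\lambda\circ q$. So this form has rank at most $2(a+b+2-2h)$.

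For $(a,b)=(h-1,h-1)$ the entries of $q$ are quadrics, and the rank is positive. For $(h,h)$ the entries are constants, and the rank is at least $6$. For $(h,h-1)$ the rank is at least $3$ if $\OO(h)$ is not isotropic, and at least $2\cdot2$ if it is. For $(h+1,h-1)$ the first summand is isotropic, and the rank is at least $6$ unless $h=2$. Only (ii) respects the bound.
\end{proof}

The two branches of $F$ define an \'etale double cover $\tilde\G\to\G$. It is trivial except in case (iii) with $q$ not hyperbolic.

\begin{lem}\label{AB}
If the cover is trivial, then $F=A+B$, with $A,B$ prime divisors meeting transversally along $\G$.
\end{lem}

\begin{proof}
The isotropic subbundles of $N$ have positive degree. So a desingularization of $F$ contains two disjoint copies of $\G$ with positive self--intersection. By the Hodge index theorem they lie on different components $A,B$. Any other component is disjoint from $\G$. Since the curves $\G$ join two general points, such a component cannot move, and \eqref{span} excludes it.
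\end{proof}

\begin{thm}\label{k1}
In case {\rm(i)} of Proposition \ref{gamma}, $X_0$ is as in case {\rm(5)} of Theorem \ref{main}. In case {\rm(ii)}, $X$ carries a net of quintic scrolls as in case {\rm(6)}. Conversely $\mu>1$ for these threefolds.
\end{thm}

\begin{proof}
In case (i), $q(\Lambda)=(W^+)^*\otimes(W^-)^*$, so $\DD=\p^2\times\p^2$ by Theorem \ref{known}, (v). Hence $S^1(X)$ is the determinantal cubic, and $X$ lies in its singular locus $\p^2\times\p^2$. If $r>8$, then $S^1(X_0)$ would be a cubic sevenfold of codimension at least $2$, hence a cone. So $r=8$.

The decompositions of a general point lie on the curve which $X$ cuts on a general quadric $\p^1\times\p^1$. If $ab\neq0$, this is an irreducible curve of degree $a+b$. Otherwise it consists of $a+b$ skew lines. By Theorem \ref{known}, (i), $\mu>1$ exactly for the bidegrees in (5).

In case (ii) let $A$ be the component of $F$ on which $\G^2=3$, so that $A\cdot\G=1$. The threefold is rationally connected, so the divisors $A$ are linearly equivalent. They pass through two general points, and $h^0(A)\leq3$ by \eqref{filt}. So they form a net, without base points by \eqref{span}. The class $f=A_{|A}$ has $f^2=0$ and $f\cdot\G=1$, and $L_{|A}=\G+f$. Thus $A$ is a smooth rational quintic scroll. It lies in a $2$--dimensional family of hyperplanes $F$, and by Severi's theorem not in a $\p^4$. So it spans a $\p^5$. Conversely such a scroll has $3$ apparent double points, so the net gives $\mu\geq3$.
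\end{proof}

\begin{lem}\label{lineq}
Let $A\supset\G$ be a prime divisor varying holomorphically with $F$. Suppose that, for general $D$, it is swept out by contact curves through $D$. Then its linear equivalence class is constant.
\end{lem}

\begin{proof}
The contact curves through $D$ are the general fibres of a rational map of $X$ to a smooth surface $T$. By Lemma \ref{deriv} they have general tangent directions at $p_1$. So the exceptional plane of the blow--up of $p_1$ dominates $T$, and $T$ is rational. Up to fixed divisors, $A$ is the pull--back of a curve of $T$. Hence its class does not vary in the directions of $W(-D)$. As $D$ varies, these directions span $W$.
\end{proof}

\begin{thm}\label{split}
Assume $\mu(X)>1$, $h\geq3$ and $\tilde\G\to\G$ trivial. Then $X_0$ is as in case {\rm(2)} or {\rm(3)} of Theorem \ref{main}.
\end{thm}

\begin{proof}
The form $q$ is hyperbolic, the bundles $N^\pm$ have the same degree, and $W^\pm=H^0(N^\pm)$. Write $F=A+B$ with $A_{|\G}=N^+$ and $B_{|\G}=N^-$. By Lemma \ref{cone}, the projection of $X$ from the tangent spaces at $D$ is a cone, whose rulings are the images of the contact curves. So Lemma \ref{lineq} applies to $A$ and $B$.

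Put $U_A=H^0(A)$ and $U_B=H^0(B)$. By \eqref{span}, $V\subseteq U_A\cdot U_B$, and both systems are base point free. Their members pass through $h$ general points, so by \eqref{filt} each space has dimension $h+1$ or $h+2$.

Suppose $\dim U_A=h+2$. Then $N^+\cong N^-$, and the pencil through $\G$ has a member tangent to $B$ along $\G$. This member contains $B$, because $(N^+)^{1-j}$ has no sections for $j\geq2$. So $A\sim B+E$ with $E\geq0$. Thus $V$ is identified with a subspace of $U_A\cdot U_A$, and $U_A$ maps $X$ birationally to a threefold $Y\subset\p^{h+1}$. The pencil through $\G$ is a general pencil of $U_A$. Hence the curve section of $Y$ is $\G$, embedded by $|N^+|$, and $Y$ is as in (2).

The bound \eqref{filt} for $2A$ is $2h+2h+3$, and $U_A\cdot U_A$ attains each of its terms. So $H^0(L)\subseteq H^0(2A)=U_A\cdot U_A$, and $X_0$ is a projection of $v_2(Y)\subset\p^{4h+2}$. The case $\dim U_B=h+2$ is symmetric.

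Suppose both dimensions are $h+1$. Then $A$ and $B$ are the only members of their systems through $\G$. We claim that $F$ is the only divisor of $|L|$ singular along $\G$. If $N^+\not\cong N^-$ this follows from \eqref{filt}. Otherwise, a pencil of such divisors would split as in Lemma \ref{AB}, with a moving branch. As above, a branch is determined by its normal direction along $\G$, which is a point of $\p^1$. So the moving branches would be linearly equivalent, a contradiction.

Now \eqref{filt} gives $h^0(L)=4h+1$. Hence $r=4h$ and $V=U_A\cdot U_B$, so $X_0$ lies on $\p^h\times\p^h$. Since $\dim\DD=2h$, the pair $(A,B)$ is general, and $A\cap B=\G$ by Bertini's theorem and the Hodge index theorem.

It remains to exclude case (iv) of Proposition \ref{gamma} here. In that case $W^+=W^-$, so $A\sim B$ on $\G$. Take bases $a,a_1,a_2,a_3$ of $U_A$ and $b,b_1,b_2,b_3$ of $U_B$, with $a,b$ defining $A,B$ and $a_i=b_i$ on $\G$. The products of these bases satisfy $16-13=3$ independent relations. A relation involving only products with $a$ or $b$ is trivial, since $A$ and $B$ are transversal along $\G$. So the relations reduce modulo $a,b$ to $a_ib_j-a_jb_i$.

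They define a scheme $X'\supseteq X$ in $\p^3\times\p^3$, whose intersection with the general $\p^2\times\p^2$ given by $a=b=0$ is the diagonal $\p^2$. Hence $X$ lies on a $4$--dimensional component $X''$ of $X'$ which meets a general $\p^2\times\p^2$ in the graph of a projectivity. On $X''$ we then have $A^3B=A^2B^2=AB^3=1$ and $A^4=B^4=0$. Thus $X''$ is birational to a variety on which the two systems define the same planes; we make this explicit.

The general fibres of the first projection of $X''$ are lines of the second factor, and exactly one of them passes through two general points of a general plane section of that factor. So the $3\times4$ matrix of linear forms in $(a,a_i)$ given by the relations has generic rank $2$, and modulo $a$ it is the generic skew matrix $K$ bordered by a zero column. Write it as $(K+aG\mid av)$, with $G$ and $v$ constant. Differentiating the rank condition at $a=0$ gives $x^TGx=0$ and $x^Tv=0$ for the general $x=(a_1,a_2,a_3)$. So $v=0$ and $G$ is skew. After adding multiples of $a$ to the $a_i$, the relations become $a_ib_j=a_jb_i$ on $X$.

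Put $\theta=a_i/b_i$, a rational section of $A-B$ independent of $i$, and $U=U_A+\theta U_B$, which has dimension $5$. Then $\theta V\subset U\cdot U$. So $X$ is a projection of $v_2(Y)$, where $Y\subset\p^4$ is the image of $X$ under $U$. The hypersurface $Y$ contains a plane curve of degree at least $4$ as a component of a plane section, so we are in case (2). In the remaining case (iii) we are in case (3).
\end{proof}

\begin{thm}\label{nonsplit}
Assume $\mu(X)>1$ and $\tilde\G$ connected. Then $X_0$ is as in case {\rm(4)} of Theorem \ref{main}.
\end{thm}

\begin{proof}
We are in case (iii) of Proposition \ref{gamma}. The bundle $N$ is the direct image of a line bundle of degree $2h$ on $\tilde\G$, and such a line bundle is a pull--back from $\G$. So $N=N^+\oplus N^-$, with summands of degree $h$ which differ by a non--trivial $2$--torsion class. Since $q$ is not hyperbolic, they are orthogonal and $(N^\pm)^2=L_{|\G}$. Put $W^\pm=H^0(N^\pm)$.

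\smallskip
{\it Step 1: the distributions $W^\pm$ on $\DD$ are integrable.} Let $s,s'$ be vector fields in $W^+$ and $u$ a vector field in $W^-$. By orthogonality, $s(uF)$ is a first derivative of $F$, modulo $F$. Let $\varphi(s)$ be its component in $W^+$, and let $b$ be the component of $[s',s]$ in $W^-$. Restricting $s'suF-ss'uF=[s',s]uF$ to $\G$ gives
$$bu=s'\varphi(s)-s\varphi(s') .$$
Choose $s,s'$ without common zeros on $\G$, and pull back the sequence
$$0\to\OO_\G\to N^+\oplus N^+\to L_{|\G}\to0$$
along $b:N^-\to L_{|\G}$. The identity says that every section $u$ of $N^-$ lifts. By Serre duality the pulled back extension splits. As ${\rm Hom}(N^-,N^+)=0$, we get $b=0$. The identity then shows that $\varphi$ is a scalar. The same holds with the signs exchanged.

\smallskip
{\it Step 2: $F$ is a sum of two terms with separate variables.} This is the classical computation of Laplace invariants (see \cite{AG}). In coordinates $x_i,y_j$ adapted to $W^+,W^-$, Step 1 gives
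$$F_{x_iy_j}=\alpha_jF_{x_i}+\beta_iF_{y_j}+\gamma_{ij}F .$$
Differentiate with respect to $x_l$, $l\neq i$, and exchange $i$ and $l$. We obtain $\partial_{x_l}\beta_i=\partial_{x_i}\beta_l$ and $\gamma_{ij}=\partial_{x_i}\alpha_j-\alpha_j\beta_i$. The symmetric relations hold in $y$. Hence $\sum\beta_idx_i+\sum\alpha_jdy_j=d\log g$ locally, and $F/g$ has zero mixed derivatives. After rescaling, $F=P(x)+R(y)$.

\smallskip
{\it Step 3: each term is a square, up to a constant summand.} The derivatives $P_{x_i}(x)$ vanish on $\G(x,y)$ for all $y$, and at each point of $\G$ one of them has non--zero differential. So, as $y$ varies, these curves sweep out a prime divisor $A(x)$, smooth along $\G$, with $A_{|\G}=N^+$. Lemma \ref{lineq} applies to it, and by \eqref{filt} the space $U_A=H^0(A)$ has dimension $h+1$. We may take for $x$ affine coordinates in a ball of $|A|$, so that $A(x)$ has equation $a(x)=a_0+\sum x_ia_i$.

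Let $\Omega$ be a small connected neighbourhood of $\G$. For $\xi\in\Omega$, the function $x\mapsto P(x)(\xi)$ has zero differential along the hyperplane $a(x)(\xi)=0$. So it is constant there, say equal to $-G(\xi)$. The $a_i$ have no common zero on $\G$, so $G$ is a holomorphic section of $L$ on $\Omega$, and $P(x)+G$ is divisible by $a(x)^2$.

By \eqref{filt}, $h^0(\Omega,L-2A)\leq1$. Hence $P(x)+G=\kappa(x)\,m\,a(x)^2$, with $\kappa$ a scalar function and $m$ a fixed section without zeros on $\G$. Comparing two values of $x$ shows that $m$ is rational. In the same way $R(y)+G'=\kappa'(y)\,m'\,b(y)^2$, with $b(y)$ in a space $U_B$ of dimension $h+1$. The section $G+G'$ vanishes on all nearby contact curves, so it is zero. By \eqref{span},
$$V\subseteq V':=mU_A\cdot U_A+m'U_B\cdot U_B .$$
The section $ma^2$ is not in $V$, since it is singular along $\G$ and not proportional to $F$. By \eqref{filt}, $h^0(\Omega,L)\leq4h+2$. Thus $V'=H^0(\Omega,L)$ has dimension $4h+2$, and it contains the linear forms of $X_0$.

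\smallskip
{\it Step 4: the double cover.} Adjoin to $\C(X)$ a square root of $m'b^2/ma^2$. The resulting cover is \'etale near $\G$ and induces $\tilde\G$ there. The system $\sqrt m\,U_A\oplus\sqrt{m'}\,U_B$ maps it birationally to a threefold $Z\subset\p^{2h+1}$. The covering involution $\iota$ acts linearly, and the invariant quadrics cut out $V'$.

On a smooth model where this system is base point free, the locus $a=b=0$ is connected. It has $\tilde\G$ as a transversal connected component, so it equals $\tilde\G$. This curve is embedded by a complete series of degree $2h$. Hence $Z$ is a del Pezzo threefold of degree $2h$. Finally $\iota$ acts freely on $\tilde\G$, so $Z$ meets its fixed spaces in finite sets.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The necessity of the list follows from Theorems \ref{thsurf}, \ref{thred}, \ref{k1}, \ref{split} and \ref{nonsplit}. The first three of these also prove the converse in cases (1), (5) and (6).

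In cases (2), (3) and (4), before projecting, $h$ general points lie on an elliptic curve of degree $2h$, or on $v_2$ of a plane curve of degree at least $3$. In (2) this is the image of a curve section of $Y$. In (3) it is the curve in the statement. In (4) it is the quotient of the section of $Z$ by two hyperplanes, one through each fixed space. The curve spans at most a $\p^{2h-1}$. Its tangent lines at the $h$ points remain independent on $X_0$, which is not defective. So the projection embeds its span, and $\mu(X_0)\geq2$ by Theorem \ref{known}, (i).

Finally let $k\geq3$ and $\mu>1$, and suppose we are not in case (1). Then $\G$ is an elliptic normal curve, so $\mu=2$.
\end{proof}

\begin{ex}\label{examples}\rm
The unprojected models in (2), (3) and (4) are not $k$--defective. Indeed their linear forms restrict onto $H^0(L_{|\G})$, and those vanishing on $\G$ map onto $H^0(N^*\otimes L)$. Both spaces have dimension $2h$, so $h$ general double points impose independent conditions. Their secant varieties are not cones, because the tangent hyperplanes span all linear forms.

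\smallskip
(1) Taking $Y=v_2(\p^3)$ and $Y=(\p^1)^3$ in case (2) gives the two examples recalled in the introduction.

\smallskip
(2) A general section of $\p^3\times\p^3$ by a $\p^{12}$ is a smooth threefold as in case (3), with $\mu_2=2$. Case (3) occurs for every $k\geq2$. Take line bundles $N^\pm$ of degree $h$ on an elliptic curve $E$, and map $\p(\OO\oplus N^+)\times_E\p(\OO\oplus N^-)$ by the sum of the two tautological systems. The image spans a $\p^{4h}$ and has a single singular point.

\smallskip
(3) Let $Z=(\p^1)^3\subset\p^7$ and $\iota(x,y,z)=(-x,-y,-z)$. The invariant quadrics are the $14$ monomials $x^ay^bz^c$ with $0\leq a,b,c\leq2$ and $a+b+c$ even. They define the Enriques--Fano threefold of genus $13$ in $\p^{13}$, which has eight singular points. Its variety of trisecant planes has codimension $2$, and exactly two such planes pass through its general point.
\end{ex}

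\end{document}
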